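# Rotational Bands and the Hidden Symmetry of a Doped Antiferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low energy states of a hole in the spin-1/2 $t$-$J$ model are classified for arbitrary $t/J$, without expanding in the inverse spin or the wavevector, and without assuming magnetic order or a quasiparticle. The relevant label is the difference $q$ of the two sublattice spins. Its sign is an exact involution which preserves the total spin and shifts the momentum by $Q=(\pi,\dots,\pi)$. I prove that the levels form bands $S=q,q+1,\dots$, each member of which occurs once at $p$ and once at $p+Q$. In $d\ge3$ this holds for all levels up to an energy of order $L^{d-2}$, and for any odd number of holes up to that order. In $d=2$ it holds for any fixed number of one-hole levels. This proves the doubling of the low energy spectrum conjectured by Sorella.

## 1. Introduction

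To classify the excitations of a many-body system one must say which quantum numbers label its levels and how many levels carry each label. In an undoped antiferromagnet the answer is built on Anderson's tower of states [1]. For one hole, Sorella [2] derived a solvable hamiltonian at large spin and long wavelength. He found in it a discrete symmetry, hidden on a finite lattice, which distinguishes the momenta $p$ and $p+Q$.

In a later paper [3] he related these two momenta through the operator $\vec S\cdot\vec m$, where $\vec m$ is the staggered magnetization. Assuming long range order, and treating $\vec m^2$ as conserved, he conjectured that for an odd number of holes the whole spectrum at fixed spin consists of pairs. For the lowest level he gave a variational argument. Chandrasekharan, Jiang, Pepe and Wiese [4] obtained the half-integer rotor spectrum of a single quasiparticle from effective field theory. The rigorous theory of the tower [5] constructs trial states above an ordered ground state. It gives upper bounds on the lowest levels, but does not count the excited ones.

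Here I prove a classification, with multiplicities, in the microscopic model. The total spin turns out to enter the hamiltonian only through small recoupling angles. The term linear in these angles is controlled by the stability of the states with *larger* total spin, so no spectral gap is needed. The magnetic order that the argument requires is proved for the excited states themselves.

I consider
$$H=t\sum_{\langle xy\rangle,\sigma}\mathcal P\,(c^\dagger_{x\sigma}c_{y\sigma}+\text{h.c.})\,\mathcal P+J\sum_{\langle xy\rangle}\Big(\vec S_x\cdot\vec S_y-\tfrac14n_xn_y\Big)$$
on a periodic hypercubic lattice of even side $L$ with $N=L^d$ sites. Here $\mathcal P$ excludes double occupancy, $J>0$, and $t$ is arbitrary. The number $N_h$ of holes is odd. The notation is as follows.

- $E_H$ is the undoped ground state energy.
- $\lambda_1(S,p)\le\lambda_2(S,p)\le\dots$ are the energies of the multiplets with spin $S$ and momentum $p$.
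- $E(p)$ is the lowest energy at the momenta $p$ and $p+Q$, over all spins.

Constants $c,C$ may depend on $d,t,J$ and on parameters declared fixed, but never on $L$.

## 2. Sublattice spins and the hidden symmetry

For each position of the holes, divide the occupied sites into two sets $A$ and $B$. In $d\ge3$ these are the two sublattices.

In $d=2$, with one hole, I allow a variant defined in the frame of the hole. Cut the torus into $K\times K$ rectangles with sides between $L/2K$ and $2L/K$, and let $w=\pm1$ be constant on each rectangle. With the hole at $x$, the site $y$ belongs to $A$ if $(-1)^yw(y-x)=1$, and otherwise to $B$. The choice $w\equiv1$ gives the sublattices.

Let $s_A,s_B$ be the spin quantum numbers of the two sets, as in the Lieb–Mattis model [6], and put
$$q=s_A-s_B,\qquad s=s_A+s_B .$$
These operators commute with the total spin, and $|q|\le S\le s$. Even translations preserve $q$ and $s$. Odd translations preserve $s$ and reverse $q$.

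The number of electrons is odd, so $q$ is a half-odd integer and cannot vanish. Therefore
$$P=\operatorname{sign}q$$
is a unitary involution on every finite lattice, and it maps the sector $(S,p)$ onto $(S,p+Q)$. Since $q(s+1)=\vec S\cdot(\vec S_A-\vec S_B)$, for the sublattices $P$ is the sign of the operator introduced in [3].

Fix a small $\delta>0$. For $q>0$ define the *intrinsic hamiltonian* $h_q(p)$ as the compression of $H$ to the multiplets that satisfy
$$S=s_A-s_B=q,\qquad s\ge\delta N,$$
and on which even translations act as they do at momentum $p$. By construction $h_q(p+Q)=h_q(p)$. Let $\varepsilon_1(S,p)\le\varepsilon_2(S,p)\le\dots$ be the eigenvalues of
$$h_{1/2}(p)\oplus h_{3/2}(p)\oplus\dots\oplus h_S(p).$$
In the next two theorems, $\lambda$ denotes the smaller of $\lambda_j(S,p)$ and $\lambda_j(S,p+Q)$.

**Theorem 1.** *Let $d\ge3$. There are $\delta,c,C>0$ such that the following holds for large $L$. If $N_h\le cL^{d-2}$, $S\le cN$ and $\lambda\le E_H+cL^{d-2}$, then the three numbers $\lambda_j(S,p)$, $\lambda_j(S,p+Q)$ and $\varepsilon_j(S,p)$ differ by at most*
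$$C\left(S\sqrt{\frac{\lambda-E(p)}N}+\frac{S^2}N\right).$$

**Theorem 2.** *Let $d=2$ and $N_h=1$. Fix $S_0,j_0,W$ and $0<\eta\le1$. There are $K,\delta,C$ such that, for large $L$ and every $p$, some $w$ has the following property. If $S\le S_0$, $j\le j_0$ and $\lambda\le E(p)+W$, then the same three numbers differ by at most*
$$\eta\,\big(\lambda-E(p)\big)+C/N .$$

For one hole,
$$E(p)\le\lambda_1(\tfrac12,p)\le E_H+C. \tag{1}$$
To see this, remove an electron of suitable momentum from the undoped singlet ground state. This changes the exchange energy of only $2d$ bonds, and the hopping term has norm at most $2d|t|$. Thus the window of Theorem 1 extends far above the one-hole threshold.

## 3. Recoupling transformation for the hole states

Decompose the spin space of $A$ as $\bigoplus_a\mathcal M_a(A)\otimes\mathbb C^{2a+1}$, and likewise that of $B$. Coupling $a$ and $b$ with the Condon–Shortley coefficients identifies the multiplets of spin $S$ with the part $|q|\le S\le s$ of
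$$\mathcal M=\bigoplus_{\text{hole positions}}\ \bigoplus_{a,b}\ \mathcal M_a(A)\otimes\mathcal M_b(B).$$
The space $\mathcal M$ does not depend on $S$. Let $H^{(S)}$ be the operator that $H$ induces on this part. It is built from two kinds of operations.

A *relabelling* permutes or renames the spins within $A$ and within $B$, possibly with a fermionic sign. It preserves $a$ and $b$, and acts on $\mathcal M$ independently of $S$. Even translations are of this kind.

A *transfer* reassigns one spin from $A$ to $B$, or conversely. Let $a_0,b_0$ be the spins of the two sets without it, and let $r=a_0-b_0$, which is an integer. Before the transfer $(a,b)=(a_0\pm\frac12,b_0)$, and after it $(a,b)=(a_0,b_0\mp\frac12)$. In both descriptions $q=r\pm\frac12$. The $6j$ symbols with one argument $\frac12$ [7] give the change of basis
$$U=\begin{pmatrix}\cos\varphi&\sin\varphi\\-\sin\varphi&\cos\varphi\end{pmatrix},\qquad
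\sin\varphi=\frac{\tau_S(r)}{\sqrt{(2a_0+1)(2b_0+1)}},\qquad
\tau_S(r)=\sqrt{(S+\tfrac12)^2-r^2}. \tag{2}$$
For $|r|=S+\frac12$ only one of the two states occurs, and $\varphi=0$.

Apart from a function of the hole positions, $H$ is a sum of spin transpositions with coefficient $J/2$ and hops with coefficient $\pm t$. Each such term is a product of relabellings and of $M$ transfers:

- For a transposition, $M\le2$: transfer one spin, transpose, and transfer it back.
- For a hop, $M=1$ when $A$ and $B$ are the sublattices.
- For a hop in the two-dimensional variant, $M\le KL+1$, because $w(y-x)$ changes only on $K$ lines.

At most $dN$ transpositions and $2dN_h$ hops leave or enter a given hole configuration. In all cases these terms satisfy
$$\sum|\text{coefficient}|\,M^2\le CN. \tag{3}$$
By the Schur test, errors of norm $\epsilon M^2$ in the individual terms therefore add up to at most $C\epsilon N$.

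Let $\mathcal M_S(p)$ be the subspace of $\mathcal M$ with $s\ge\delta N$, $|q|\le S$, and even translations acting as at momentum $p$.

**Lemma 1.** *For large $L$ and $S\le\delta N/8$, the compression of $H^{(S)}$ to $\mathcal M_S(p)$ is*
$$H^{(S)}=H^0+\sum_{|r|<S}\tau_S(r)V_r+R_S,\qquad\|R_S\|\le C_1S^2/N. \tag{4}$$
*The hermitian operators $H^0$ and $V_r$ do not depend on $S$. The first conserves $q$, and $V_r$ only connects $q=r-\frac12$ with $q=r+\frac12$.*

*Proof.* A transfer changes $s$ by at most one, and $M\le\delta N/8$ for large $L$. Throughout each product we therefore have $2a_0+1,\,2b_0+1\ge\delta N/2$. By (2),
$$U=1+\tau_S(r)Y+O(S^2/N^2),\qquad\|U-1\|=O(S/N),$$
where $Y$ is independent of $S$ and exchanges $q=r\pm\frac12$.

Expand a product of $M$ transfers by telescoping twice. All the factors that remain are isometries, so the remainder after first order is $O(M^2S^2/N^2)$. The zeroth order term conserves $q$. Each first order term contains one factor $\tau_S(r)Y$, and its other factors conserve $q$, so $\tau_S(r)$ can be taken outside. Now sum with (3), compress, and take hermitian parts. ∎

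The sum over $r$ in (4) is the analogue of the Coriolis coupling in a rotating nucleus [8]. Its norm need not be small.

## 4. Large total spin

Write $E=E(p)$. The *same* operators $V_r$ occur, with larger coefficients, at every higher spin. The energy cannot fall below $E$ there either, and this bounds them.

**Lemma 2.** *If $0<\theta\le\frac18$ and $S/\theta\le\delta N/40$, then on $\mathcal M_S(p)$*
$$\pm\sum_r\tau_S(r)V_r\le\theta\,(H^0-E)+\frac{CS^2}{\theta N}. \tag{5}$$

*Proof.* Choose $S'+\frac12=\lceil(2S+1)/\theta\rceil$. Then $S'\le5S/\theta\le\delta N/8$, and for $|r|<S$
$$\frac{\tau_S(r)}{\tau_{S'}(r)}\le\frac{S+\frac12}{S'+\frac12}\le\frac\theta2 .$$
Put $G=H^0-E+C_1S'^2/N$, and let $u_q$ be the components of a vector $u\in\mathcal M_S(p)$. Apply $H^{(S')}\ge E$ and Lemma 1 to the two vectors $u_{r+1/2}\pm u_{r-1/2}$. This gives
$$\tau_{S'}(r)\,|\langle u,V_ru\rangle|\le\langle u_{r+1/2},Gu_{r+1/2}\rangle+\langle u_{r-1/2},Gu_{r-1/2}\rangle .$$
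Applied to a single component, the same inequality gives $G\ge0$. Each $q$ occurs for at most two values of $r$, so
$$\sum_r\tau_S(r)\,|\langle u,V_ru\rangle|\le\theta\langle u,Gu\rangle .$$
This is (5). ∎

Let $D$ be the part of $H^{(S)}$ diagonal in $q$. Since $\|D-H^0\|\le C_1S^2/N$, on $\mathcal M_S(p)$ we have
$$\pm\big(H^{(S)}-D\big)\le\theta(D-E)+\frac{CS^2}{\theta N}. \tag{6}$$
The operator $D$ commutes exactly with $P$ and with all translations. Equation (6) is the precise sense in which $P$ is a symmetry of $H$.

Let $p'$ be $p$ or $p+Q$. A vector of momentum $p'$ is determined by its part with $q>0$, since an odd translation reverses $q$. Hence $D$ at momentum $p'$ is unitarily equivalent to the direct sum of its blocks $q=\frac12,\dots,S$. By Lemma 1, used at spin $S$ and at spin $q$, each block differs from $h_q(p)$ by at most $2C_1S^2/N$.

Let $\mu_j(p')$ be the eigenvalues of $H^{(S)}$ compressed to momentum $p'$ and $s\ge\delta N$, and write $\varepsilon_j=\varepsilon_j(S,p)$. The min–max principle and (6) give
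$$|\mu_j(p')-\varepsilon_j|\le\theta(\varepsilon_j-E)+\frac{CS^2}{\theta N}\le2\theta\big(\mu_j(p')-E\big)+\frac{C'S^2}{\theta N}. \tag{7}$$
The second inequality follows from the first because $\theta\le\frac18$. The min–max principle also gives
$$\lambda_j(S,p')\le\mu_j(p'). \tag{8}$$

To reverse (8), I localize in $s$. Take smooth functions $\chi,\bar\chi$ of $s/\delta N$ with $\chi^2+\bar\chi^2=1$, such that $\chi=0$ for $s\le\delta N$ and $\chi=1$ for $s\ge2\delta N$. The IMS identity [9] is
$$H=\chi H\chi+\bar\chi H\bar\chi+\tfrac12[\chi,[\chi,H]]+\tfrac12[\bar\chi,[\bar\chi,H]].$$
A transfer conserves $a_0+b_0$, which differs from $s$ by $\pm\frac12$ before and after. Its single and double commutators with $s$ thus have norm at most one. By the Leibniz rule and (3), $\|[s,[s,H]]\|\le CN$.

The Fourier representation of $\chi'$ gives $\|[\chi,X]\|\le C\|[s,X]\|/\delta N$ for any $X$, and likewise for $\bar\chi$. Using this twice,
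$$\|H-\chi H\chi-\bar\chi H\bar\chi\|\le C/N. \tag{9}$$
It remains to show that low energy states avoid the region of small $s$.

## 5. Long-wavelength fluctuations of excited states

Let $H_0=\sum_{\langle xy\rangle}\vec S_x\cdot\vec S_y$ on the full lattice, with ground state energy $E_0$. Given a state with holes, discard the coherences between hole configurations and fill each hole with an unpolarized spin. If the filled state has $\langle H_0\rangle=E_0+\mathcal E$, then
$$\langle H\rangle-E_H\ge J\mathcal E-2d|t|N_h. \tag{10}$$
So it suffices to study the excited states of $H_0$.

Put $m_x=(-1)^xS^z_x$, $\hat m_k=N^{-1/2}\sum_xe^{ikx}m_x$ and $\gamma_k=d^{-1}\sum_i\cos k_i$. Gaussian domination [10] is the statement that, for every real field $v$,
$$H_0-E_0\ge\sum_{\langle xy\rangle}\Big[(m_x-m_y)(v_x-v_y)-\tfrac12(v_x-v_y)^2\Big]. \tag{11}$$
For the ground state it yields the infrared bound of Kennedy, Lieb and Shastry. I extend that bound, with the same constant, by choosing $v$ as the outcome of a weak measurement. Other uses of spin measurements to transfer order from the Heisenberg model appear in [11].

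**Lemma 3.** *Consider a state invariant under spin rotations and lattice symmetries, with $\langle H_0\rangle=E_0+\mathcal E=-dNe<0$. Put*
$$g_k=\langle|\hat m_k|^2\rangle,\qquad f_k=\sqrt{\frac e6\,\frac{1+\gamma_k}{1-\gamma_k}} .$$
*For $\kappa>1$, the set $\Xi=\{k\ne0:\ g_k>\kappa f_k\}$ satisfies*
$$\sum_{k\in\Xi}(1-\gamma_k)\,g_k\le\frac{\mathcal E}{d\,(1-1/\kappa)^2}. \tag{12}$$

*Proof.* Measure the commuting modes $\hat m_k$, $k\in\Xi$, with Gaussian noise of variance $\Gamma g_k$. The Kraus operators are proportional to
$$\exp\Big(-\sum_{k\in\Xi}\frac{|\hat m_k-\hat y_k|^2}{4\Gamma g_k}\Big),$$
where the outcome $y$ is a real field with Fourier support in $\Xi$.

On averaging over $y$, the density matrix element between configurations $m$ and $m'$ is multiplied by $\exp\big(-\sum_\Xi|\hat m_k-\hat m'_k|^2/8\Gamma g_k\big)$. A spin exchange on a bond changes $m$ by the same amount $\pm1$ at both ends. By cubic symmetry, the transverse energy $-\frac23dNe$ is therefore multiplied by
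$$\exp\Big(-\frac1{4N}\sum_\Xi\frac{1+\gamma_k}{\Gamma g_k}\Big).$$
The longitudinal energy is unchanged. The total energy thus rises by at most $d\sum_\Xi(1-\gamma_k)f_k^2/\Gamma g_k$.

For each outcome, apply (11) to the resulting state with $v=y/(1+\Gamma)$. The averages of $\hat m_k^*\hat y_k$ and $|\hat y_k|^2$ are $g_k$ and $(1+\Gamma)g_k$. Hence
$$d\sum_\Xi(1-\gamma_k)\Big[\frac{g_k}{1+\Gamma}-\frac{f_k^2}{\Gamma g_k}\Big]\le\mathcal E .$$
For $\Gamma=1/(\kappa-1)$ the bracket is at least $(1-1/\kappa)^2g_k$. ∎

## 6. Three and more dimensions

**Lemma 4.** *For $d\ge3$ there are $\delta,c,c_1>0$ such that, for large $L$ and $N_h\le cL^{d-2}$, every state supported in $s\le4\delta N$ has energy at least $E_H+c_1L^{d-2}$.*

*Proof.* First consider a symmetric state of $H_0$ with $\mathcal E\le c_0L^{d-2}$. Comparison with the Néel state gives $e\ge\frac14-o(1)$. Combine the sum rule $e/3=N^{-1}\sum_k\gamma_kg_k$ with (12), and use $1-\gamma_k\ge c/L^2$ for $k\neq0$. The result is
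$$\frac{g_0}N\ge\sqrt{\frac e6}\,\Big(\sqrt{\frac{2e}3}-\kappa I_d\Big)-C_\kappa c_0-o(1),\qquad
I_d=\int\gamma_+\sqrt{\frac{1+\gamma}{1-\gamma}} ,$$
where $\int$ is the normalized integral over the Brillouin zone and $\gamma_+=\max(\gamma,0)$.

I claim that $I_d^2<1/6$. Three estimates are needed:

- $\int\gamma_+^2=1/4d\le1/12$.
- $\int(1-\gamma)^{-1}<1.517$. For $d=3$ this is Watson's integral [12]. Larger $d$ follows by convexity, on averaging over triples of coordinates.
- The integral of $(1+\gamma)/(1-\gamma)$ over $\gamma<0$ is at least $\frac12-\int|\gamma|\ge\frac12-6^{-1/2}>0.091$.

The Cauchy–Schwarz inequality then gives
$$I_d^2\le\frac{2(1.517)-1-0.091}{12}<\frac16 .$$
Choosing $\kappa$ close to one and $c_0$ small, we obtain a $\delta>0$ such that
$$\Big\langle\Big(\sum_xm_x\Big)^2\Big\rangle=Ng_0\ge(5\delta N)^2 .$$

Now take a doped state supported in $s\le4\delta N$. Average it over the symmetries and fill the holes. Since $|S_A^z-S_B^z|\le s$, the filled state has $|\sum_xm_x|\le4\delta N+N_h/2<5\delta N$. It must therefore have $\mathcal E>c_0L^{d-2}$, and (10) proves the lemma. ∎

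*Proof of Theorem 1.* Decrease $c$ so that $c\le c_1/2$, and let $p'$ be the momentum at which $\lambda$ is attained. The map $\psi\mapsto\chi\psi\oplus\bar\chi\psi$ is an isometry. By (9), the direct sum of the compressions of $H$ to $s\ge\delta N$ and to $s\le2\delta N$ has at least $j$ levels at or below $\lambda+C/N$ in the sector $(S,p')$. By Lemma 4 the second compression has none. Hence
$$\mu_j(p')\le\lambda+C/N .$$

Use (7) at $p'$ to compare $\varepsilon_j$ with $\lambda$. Then use (7) and (8) at the other momentum, where the level is at least $\lambda$ by definition. The three numbers differ by at most
$$C\Big(\theta(\lambda-E)+\frac{S^2}{\theta N}\Big).$$
Finally choose $\theta=\min\{\frac18,\ S/\sqrt{N(\lambda-E)}\}$. Equation (10) gives $\lambda-E\le CL^{d-2}$, so this choice is allowed in Lemma 2 when $c$ is small and $L$ is large. ∎

## 7. Two dimensions

In $d=2$ a twist of the order parameter across the whole sample costs only a finite energy, and it can make the sublattice spins small. The signs $w$ remove this obstruction.

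I use one external result. Every translation invariant state of minimal energy density of the spin-1/2 square lattice Heisenberg antiferromagnet has squared staggered magnetization at least $m_*^2>0$. This is the computer-assisted theorem of Chadha, Wang, Nosov, Scheer and Khalaf [13], in the form valid for all such states given in [11, Corollary 1.3 and Section 23].

**Lemma 5.** *Given $W',\eta'>0$, there are $K$ and $\delta$ with the following property. For large $L$, and every rotation invariant one-hole state with $\langle H\rangle\le E_H+W'$, there is a $w$ for which $s\le2\delta N$ has probability at most $\eta'$.*

*Proof.* Fill the hole. By (10), $\mathcal E$ is bounded independently of $L$. The position of the hole and the $m_y$ are commuting random variables.

Let $u_\ell(y)$ be the mean of $m$ over an $\ell\times\ell$ square with a corner at $y$. Let $\bar m(y)$ be its mean over the rectangle containing $y$, with the grid attached to the hole. I first show that $\bar m$ is rarely small, and then choose $w$ at random.

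*The two means are close.* Let $v$ be any function and $\bar v$ its average on the rectangles of any such grid. Apply the Poincaré inequality on the rectangles to the long waves, and the trivial bound to the short waves. This gives
$$\sum_y|v-\bar v|^2\le C\sum_k\min\{1,(L/K)^2(1-\gamma_k)\}\,|\hat v_k|^2 .$$
Take $v=u_\ell$. The expectation of the right side is unchanged if the state is averaged over lattice symmetries, so Lemma 3 applies with $\kappa=2$.

The modes in $\Xi$ contribute at most $CN\mathcal E/K^2$. The others contribute at most $CN\int f_k|\phi_\ell(k)|^2+o(N)$, where $\phi_\ell$ is the form factor of the square. This integral tends to zero as $\ell\to\infty$, by dominated convergence. Also $\bar u_\ell-\bar m=O(\ell K/L)$. Therefore
$$\limsup_{\ell\to\infty}\ \limsup_{L\to\infty}\ \frac1N\sum_y\langle|u_\ell-\bar m|^2\rangle\le\frac C{K^2}. \tag{13}$$

*The local mean is rarely small.* Any sequence of such states with $L\to\infty$, averaged over lattice symmetries, has a locally convergent subsequence. Its limit $\omega$ is invariant under translations and rotations, and has minimal energy density.

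By the mean ergodic theorem, the staggered spin averages converge strongly in the representation of $\omega$ to a central vector variable $\vec m_\infty$. We have $|\vec m_\infty|\ge m_*$ almost surely. Otherwise, conditioning on $|\vec m_\infty|<m_*$ would give a translation invariant state of minimal energy density that violates the quoted theorem. The direction of $\vec m_\infty$ is uniformly distributed, so for $\zeta>0$
$$\limsup_{\ell\to\infty}\omega(|u_\ell|\le2\zeta)\le2\zeta/m_* .$$

Together with (13), this bounds the expected fraction of sites with $|\bar m|<\zeta$ by
$$2\zeta/m_*+C/(\zeta K)^2+o(1).$$
The bound is uniform in the state, since the sequence was arbitrary. Choose $\zeta$ and then $K$ so that it is below $\eta'/4$, and also so that $\sqrt8/K\le\eta'/2$.

*Choice of signs.* Let $F_i$ be the sum of $m$ over the $i$-th rectangle. By Markov's inequality, with probability at least $1-\eta'/2$, half of the sites have $|\bar m|\ge\zeta$. In that event at least $K^2/8$ rectangles have $|F_i|\ge\zeta N/4K^2$.

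Choose the signs $w_i$ independently and uniformly. The Littlewood–Offord inequality of Erdős [14] states that a sum of randomly signed real numbers, $\nu$ of which have modulus at least $z$, lies in $(-z,z)$ with probability at most $\nu^{-1/2}$. Averaged over $w$, the event $|\sum_iw_iF_i|<\zeta N/4K^2$ thus has probability at most $\eta'$. The same is then true for some fixed $w$.

Finally, $s$ commutes with $S_A^z-S_B^z$ and dominates its modulus, and $S_A^z-S_B^z=\sum_iw_iF_i\pm\frac12$. The lemma follows with $\delta=\zeta/10K^2$. ∎

*Proof of Theorem 2.* Consider the multiplets with $S\le S_0$, $j\le j_0$, momentum $p$ or $p+Q$, and energy at most $E+W$. There are at most $\nu=j_0(2S_0+1)$ of them. By (1), Lemma 5 applies to their uniform mixture.

Take $\theta=\eta/10$ and $\eta'=\theta/\nu$. Bounding a positive operator by its trace, we get $\|\bar\chi\psi\|^2\le\theta$ for every unit vector $\psi$ spanned by these multiplets in one sector. Since $\bar\chi(H-E)\bar\chi\ge0$, equation (9) and the trial vectors $\chi\psi$ give
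$$\mu_j(p')-E\le\frac{\lambda-E+C/N}{1-\theta}$$
at the momentum $p'$ where $\lambda$ is attained.

By (7) and (8), up to $O(1/N)$ the three numbers, measured from $E$, lie between $(1-2\theta)(\lambda-E)$ and $(1+2\theta)^3(\lambda-E)$. This interval has length at most $10\theta(\lambda-E)$. ∎

## 8. Fine structure of an isolated band

With an additional spectral hypothesis, the same expansion resolves the terms of order $1/N$. The resulting law is that of a nuclear $K=\frac12$ band with a decoupling term [8]. For a hole, a rotor spectrum of this type was obtained from effective field theory in [4].

**Theorem 3.** *Let $d\ge3$ and $N_h=1$, and fix $S_0\ge\frac32$. Suppose that, as $L\to\infty$, the level $\varepsilon_1(S_0,p)$ belongs to $h_{1/2}(p)$, lies within $O(1/N)$ of $E(p)$, and is separated from $\varepsilon_2(S_0,p)$ by a gap $\Delta$ with $N\Delta\to\infty$. Then there are $\varepsilon$ and $\alpha,\beta=O(1/N)$, independent of $S$, such that for $S\le S_0$*
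$$\lambda_1(S,p)=\varepsilon+\alpha\,S(S+1)+(-1)^{S-1/2}(S+\tfrac12)\,\beta+o(1/N). \tag{14}$$
*At $p+Q$ the same formula holds with $\beta$ replaced by $-\beta$.*

*Proof.* We may replace $\Delta$ by $\min(\Delta,1)$. Here $M\le2$, and one more order in (2) gives
$$R_S=\sum_r\tau_S(r)^2G_r+G'_S+O(N^{-2}).$$
The $G_r$ are independent of $S$, conserve $q$, and act on $q=r\pm\frac12$. The operator $G'_S$ changes $q$ by two. Both are $O(1/N)$.

Interchanging the coupled spins $a$ and $b$ produces the sign $(-1)^{a+b-S}$. A unit translation along the first axis therefore acts on $\mathcal M$ as $(-1)^{S-1/2}T$, with $T$ independent of $S$. By averaging, we may take each order of the expansion to commute with $T$.

Let $\xi$ be the normalized ground vector of $H^0$ at $q=\frac12$, with eigenvalue $\varepsilon^0$. At spin $S$ and momentum $p$, the ground vector of $H^0$ is
$$\xi_S=\big(\xi+(-1)^{S-1/2}e^{ip_1}T\xi\big)/\sqrt2 .$$
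Let $\mathcal R$ be the reduced resolvent of $H^0$ at $\varepsilon^0$, and let $\mathcal V=H^{(S)}-H^0$. Lemma 2 is used twice.

- With $\theta=\frac18$, it gives $\pm\mathcal V\le C(H^0-E+C/N)$. By polarization, $\langle\xi_S,\mathcal V\xi_S\rangle$ and $\|\mathcal R^{1/2}\mathcal V\xi_S\|^2$ are $O(1/N)$.
- With $\theta=(N\Delta)^{-1/2}$, it gives $\pm\mathcal V\le o(1)\,(H^0-\varepsilon^0)$ on the complement of $\xi_S$.

Since $\mu_1-\varepsilon^0=O(1/N)$ by (7), the Schur complement formula yields
$$\mu_1=\varepsilon^0+\langle\xi_S,\mathcal V\xi_S\rangle-\|\mathcal R^{1/2}\mathcal V\xi_S\|^2+o(1/N).$$
In the last term $R_S$ may be dropped, because $\|\mathcal R^{1/2}R_S\xi_S\|^2\le C/N^2\Delta=o(1/N)$. The vectors $V_1\xi$, $V_0\xi$, $V_0T\xi$ and $V_{-1}T\xi$ have four different values of $q$, so there are no cross terms. Hence
$$\mu_1=\varepsilon^0+(-1)^{S-1/2}\tau_S(0)\,\beta+\sum_{r=0,1}\tau_S(r)^2\Big(\langle\xi,G_r\xi\rangle-\|\mathcal R^{1/2}V_r\xi\|^2\Big)+o(1/N),$$
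with $\beta=\operatorname{Re}\,e^{ip_1}\langle\xi,V_0T\xi\rangle$. This has the form (14), and $\beta$ changes sign under $p\to p+Q$.

It remains to replace $\mu_1$ by $\lambda_1$. Let $\psi$ be the exact eigenvector. Use (9) with a cutoff that switches between $3\delta N$ and $4\delta N$. With Lemma 4 and (1), this shows that $\psi$ has weight $O(L^{2-d})$ in $s\le3\delta N$. The remainder in the original equation (9) is supported in that region, so its expectation in $\psi$ is $o(1/N)$. By Lemma 4 again, $\lambda_1\ge\mu_1-o(1/N)$. Equation (8) gives the opposite bound. ∎

## 9. Consequences and Conclusions

Theorems 1 and 2 account for every level in their range. Each eigenvalue of $h_q(p)$ heads a band with spins $q,q+1,\dots$, and each member of the band occurs once at $p$ and once at $p+Q$. There are no other levels. The doubling is a consequence of half-integer spin, which excludes $q=0$. It has no counterpart among the singlets of the undoped system.

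The errors are small on the scale $1/L$ of a spin wave. At that excitation energy and fixed $S$, they are $O(L^{-(d+1)/2})$ in $d\ge3$ and $o(1/L)$ in $d=2$. For levels within $O(1/N)$ of the threshold they are $O(1/N)$. In particular, the lowest spin-1/2 states inside and outside the magnetic Brillouin zone come from the same intrinsic level. The outer one does not require the two additional spin waves of [2], in agreement with the revised picture of [3].

Removing an electron from the undoped singlet produces only $S=\frac12$. Photoemission can therefore reach only the heads of the bands with $q=\frac12$. Their higher members, and all bands with $q\ge\frac32$, have exactly zero weight. The towers described in [3] all start at $S=\frac12$, while the present classification also counts those that start higher.

At $J=2t$, the exact eigenstates of [2,3] contain degenerate multiplets of spin $\frac12$ and $\frac32$ at momentum $Q$. If these are the lowest ones and (14) applies, then $\beta=\alpha$ there. For $\beta>\alpha$, spin $\frac32$ falls below spin $\frac12$. This suggests an explanation of the higher-spin ground state found near $Q$ for $t/J>0.6$ on the 18-site lattice in [2], although I have not derived that crossing.

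I have not proved that the quasiparticle weight stays finite as $L\to\infty$, for which there is numerical evidence [15]. Nor have I proved the isolation assumed in Theorem 3. Theorems 1 and 2 use neither property. In $d=2$ the constants depend on the number of levels considered, and a bound uniform in that number remains open.
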